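\documentclass[leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Notation}[Lemma]{Notation}
\newtheorem{Constr}[Lemma]{Construction}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cot}{\operatorname{Cot}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\htt}{\operatorname{ht}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\C}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathbb T}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
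\newcommand{\fc}{\mathfrak c}

\begin{document}

\title{Cotilting modules and the reconstruction of affinoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cotilting modules over a commutative noetherian ring are parametrized by functions on its spectrum. We ask whether, conversely, their poset determines the ring. We prove that it does, up to perfection, for normal affinoid domains of dimension at least five over $k((t))$, where $k$ is an uncountable algebraically closed field of positive characteristic. In fact, every homeomorphism between the spectra of such rings comes from an isomorphism of their perfections. For countable $k$, homeomorphisms are still analytic along subvarieties of codimension at least two, but we construct non-analytic automorphisms of the spectrum of the Tate algebra in each dimension $n\ge 3$. This construction also works over $\mathbb Q_p$.
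\end{abstract}

\maketitle

\section{Introduction}

The cotilting classes over a commutative noetherian ring $R$ were classified in \cite{APST}. \v S\v tov\'\i\v cek, Trlifaj and Herbera \cite{STH} then constructed a minimal cotilting module for each of them. The parameters in this classification involve only the poset $\Spec R$ and the depths of the localizations of $R$, so one may ask how much of the ring is remembered by its cotilting modules. For path algebras, Happel and Unger \cite{HU} recovered the quiver from the poset of finite dimensional tilting modules.

In the commutative case, the question leads to the problem of recovering a ring from the poset of its prime ideals. This can fail completely in dimension two \cite{Wi}. On the other hand, Koll\'ar, Lieblich, Olsson and Sawin \cite{KLOS} proved that in characteristic zero, a normal projective variety is determined by its Zariski topology if its dimension is at least four, or if its dimension is at least two and the ground field is uncountable. Castle and O'Gorman \cite{CO} extended this to quasi-projective varieties over uncountable algebraically closed fields of any characteristic, up to the unavoidable universal homeomorphisms.

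These theorems concern algebras of finite type. Here we treat the affinoid algebras of rigid analytic geometry. Let $k$ be an algebraically closed field of positive characteristic, and consider normal affinoid domains of dimension at least five over $k((t))$. Our main result, Theorem \ref{thm:main}, says that if $k$ is uncountable, then each isomorphism between the spectra of two such rings, as posets, is induced by an isomorphism of their perfections. The same then holds for the posets of cotilting modules (Corollary \ref{cor:main}). No compatibility with the norms or with the ground fields is assumed.

For arbitrary $k$, we show that each isomorphism of spectra is analytic along all subvarieties of codimension at least two in the common regular locus (Theorem \ref{thm:local}). When $k$ is countable, however, it need not be analytic globally. In contrast with the case of varieties, the failure persists in arbitrarily large dimension, and it occurs already for the Tate algebras over $\mathbb F_p((t))$ and $\mathbb Q_p$ (Theorem \ref{thm:exotic}). For Tate algebras over $k((t))$ we thus obtain an exact dichotomy (Corollary \ref{cor:dichotomy}). Our methods do not give the positive results in characteristic zero or in dimensions below five. For countable $k$, we also leave open whether the spectrum determines the isomorphism type of the perfection.

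The idea of linking two divisors through a pair of subvarieties, used in Section \ref{sec:link}, comes from \cite{KLOS}. The Bertini theorems of Section \ref{sec:bertini} are in the spirit of Flenner \cite{Fl}. Lemma \ref{lem:ftpg} follows the classical proof of the fundamental theorem of projective geometry, and Lemma \ref{lem:hartogs} adapts the argument for separately polynomial functions, cf.\ \cite{Pa}.

\section{Preliminaries}\label{sec:prelim}

All rings are commutative. For a domain $R$ of characteristic $p>0$, we denote by $R_\perf$ the direct limit of $R$ along the Frobenius map. In characteristic zero we put $R_\perf=R$. In either case $\Spec R_\perf=\Spec R$. For noetherian rings, the isomorphisms between spectra as posets are exactly the homeomorphisms. We often identify a prime with the closed set that it defines. A \emph{point} is a maximal ideal, and a \emph{curve} is a prime of dimension one.

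\begin{Def}
We denote by $\Cot(R)$ the poset of all cotilting classes of $R$-modules ordered by inclusion, that is, the poset of cotilting modules up to equivalence. Its subposet of $1$-cotilting classes is $\Cot_1(R)$.
\end{Def}

We recall the classification from \cite{APST}, see also \cite[Theorem 4.2]{STH}. The sets $Y_i$ used there are $Y_i=\{\p\mid f(\p)\le i\}$.

\begin{Th}\label{thm:apst}
Let $R$ be a noetherian ring of finite Krull dimension. The assignment
\[ f\mapsto \C_f=\{M\mid \depth M_\p\ge f(\p)\text{ for all }\p\in\Spec R\} \]
is a bijection from the order preserving functions $f\colon\Spec R\to\mathbb Z_{\ge0}$ with $f(\p)\le\depth R_\p$ to the cotilting classes. The class $\C_f$ is $n$-cotilting if and only if $f\le n$.
\end{Th}

\begin{Lemma}\label{lem:poset}
Let $R$ and $S$ be noetherian Jacobson domains of finite dimension. The isomorphisms $\Cot_1(R)\to\Cot_1(S)$ correspond bijectively to the order isomorphisms $\Spec R\to\Spec S$. The isomorphisms $\Cot(R)\to\Cot(S)$ correspond to those which preserve the grade of primes.
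\end{Lemma}

\begin{proof}
Since $\C_f\cap\C_g=\C_{\max(f,g)}$, the bijection in Theorem \ref{thm:apst} is an anti-isomorphism of posets. For $1\le i\le\grade\p$, let $(\p,i)$ be the function equal to $i$ on $V(\p)$ and to $0$ elsewhere. These are the completely join-irreducible functions, and every function is a join of them. We have $(\q,j)\le(\p,i)$ if and only if $\q\supseteq\p$ and $j\le i$. The pairs $(\p,1)$ form the opposite of the poset of non-zero primes, which gives the first claim.

The pairs with only finitely many pairs below them are the $(\m,j)$ with $\m$ maximal, and $j$ is the number of pairs below $(\m,j)$, including itself. For any pair $(\p,i)$, the number $i$ is the largest $j$ with $(\m,j)\le(\p,i)$ for some maximal $\m$. So isomorphisms preserve the second coordinate, and the second claim follows.
\end{proof}

Let $K$ be a complete discretely valued field. An \emph{affinoid domain} over $K$ is a quotient of a Tate algebra $K\langle z_1,\dots,z_N\rangle$ by a prime ideal. It is a catenary noetherian Jacobson Banach algebra, and all its ideals are closed. Its maximal ideals have the same height, and their residue fields are finite over $K$. It is also a finite extension of a Tate algebra. We refer to \cite[Chapters 5--7]{BGR} for these facts.

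Until the end of Section \ref{sec:global}, the ground field of an affinoid domain is $k((t))$, where $k$ is algebraically closed of characteristic $p>0$. A \emph{model} is a domain $T$ which is a quotient of some $k[z_1,\dots,z_N][[t]]$ and in which $t\ne0$. Its maximal ideals contain $t$ and have the same height. It is finite over its subring of $p$th powers, hence excellent \cite{Ku}. The module of differentials $\Omega_T$ is finitely generated, and locally free of rank $\dim T$ on the regular locus. The normalization of a model is a model. Each affinoid domain $R$ is of the form $T[1/t]$ for a model $T$ of dimension $\dim R+1$, and $T$ can be taken normal if $R$ is.

\begin{Lemma}\label{lem:conn}
Let $T$ be a normal model and $0\ne x\in T$. Assume that $V(x,t)$ is connected and $V(x)$ is reducible. If the components of $V(x)$ are split into two non-empty groups, then some prime of height two lies on a component from each group. The connectedness assumption holds for $x=t$.
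\end{Lemma}

\begin{proof}
Both $T$ and $T/xT$ are $t$-adically complete, so idempotents lift modulo $t$. Hence $V(t)$ and $V(x)$ are connected, and the two groups meet at a point $\m$. The completion of $T_\m$ is a domain. By Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}, a hypersurface in a complete local domain cannot be disconnected by removing a closed set of ambient codimension at least three. The claim follows by faithful flatness.
\end{proof}

The next lemma is valid in all characteristics.

\begin{Lemma}\label{lem:rigid}
Let $(A,\m)$ be a regular local ring of dimension at least three which contains an infinite field. Let $e\colon A\to\widehat A_\perf$ be a ring homomorphism such that $e(x)$ and $x$ generate ideals with the same radical for each $x\in\m\setminus\m^2$. Then $e(a)=a^q$ for all $a\in A$, where $q\in p^{\mathbb Z}$ in characteristic $p$, and $q=1$ in characteristic zero.
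\end{Lemma}

\begin{proof}
For $x\in\m\setminus\m^2$, we have $e(x)=u_xx^{q(x)}$ with $u_x$ a unit and $q(x)>0$ rational. Let $x,y$ be part of a regular system of parameters. Reducing $e(x+y)=e(x)+e(y)$ modulo the radicals of $(y)$ and $(x)$, we get $q(x)=q(x+y)=q(y)$. So $q=q(x)$ is independent of $x$.

Fix $a\in A$. After composing $e$ with a power of the Frobenius map, we may assume that $q$ is an integer and that all elements in the equations
\[ u_{x+by}(x+by)^q=u_xx^q+e(b)u_yy^q\qquad(b=1,a) \]
lie in $\widehat A$. Leading forms for $b=1$ show that $q$ is a power of the characteristic exponent. As $x^q,y^q$ is a regular sequence, we obtain $u_xb^q\equiv u_ye(b)$ modulo $(x,y)$. The case $b=1$ gives $u_x\equiv u_y$, whence $e(a)\equiv a^q$.

Thus, for the original $e$, the element $e(a)-a^q$ lies in the radical of $(x,y)$ for all choices of $x,y$. The leading form of a non-zero element of $\widehat A$ cannot vanish on all lines through the origin, so $e(a)=a^q$.
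\end{proof}

\section{Irreducible hypersurface sections}\label{sec:bertini}

We will need irreducible hypersurfaces satisfying prescribed congruences. They are first constructed on models.

\begin{Lemma}\label{lem:B1}
Let $T$ be a normal model of dimension at least three, $0\ne\fa\subseteq tT$ an ideal, and $x_0\in T$. Assume that
\begin{itemize}
\item[(i)] $x_0$ lies in no prime of height one containing $\fa$;
\item[(ii)] if $\q\supseteq\fa+(x_0)$ has height two, then all elements of $x_0+\fa$ are prime elements of $T_\q$;
\item[(iii)] $V(x_0,t)$ is non-empty and connected.
\end{itemize}
Let $\Sigma$ be a finite set of primes not containing $\fa$. Then there is $x\in x_0+\fa$, lying in no member of $\Sigma$, such that $\dv x$ is a prime divisor.
\end{Lemma}

\begin{proof}
We say that a differential vanishes at $\q$ if its image in $\Omega_T\otimes\kappa(\q)$ is zero. If $\q\not\supseteq\fa$, then $d\fa$ spans this space, because $d(a^pb)=a^p\,db$. Changing $x_0$ within its coset, we may assume that $dx_0$ is generically non-zero.

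Let $\Sigma_1$ be the finite set of primes of height one, not containing $\fa$, at which $dx_0$ vanishes. There is $z\in\fa$ such that $dz$ vanishes at no member of $\Sigma_1$. Indeed, take $z=\sum_{\q\in\Sigma_1}w_\q^pz_\q$, where $z_\q\in\fa$ works at $\q$, and $w_\q$ lies in all members of $\Sigma_1$ except $\q$. Adding a term $w^pz'$ with $z'\in\fa$ and $w\in\bigcap\Sigma_1$, we can also make $dx_0\wedge dz$ generically non-zero. Let $\Sigma_2$ be the finite set of primes of height one outside $\Sigma_1\cup V(\fa)$ at which $dx_0\wedge dz$ vanishes. Choose $w$ in all members of $\Sigma_2$ and in no member of $\Sigma_1$, and put $x_1=x_0+w^pz$. Then $dx_1=dx_0+w^pdz$ vanishes at no prime of height one outside $V(\fa)$.

Hence there are only finitely many primes of height two outside $V(\fa)$ at which $T$ is singular or $dx_1$ vanishes. Add them to $\Sigma$, and take $a\in\fa$ outside all members of $\Sigma$. For almost all $\lambda\in k$, the element $x=x_1+(\lambda a)^p$ lies in no member of $\Sigma$. Moreover $dx=dx_1$.

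Let $\q\ni x$ have height two. If $\q\not\supseteq\fa$, then $x$ is a regular parameter of the regular ring $T_\q$. Together with (ii), this shows that $x$ is a prime element of $T_\q$ in all cases. So $\dv x$ is reduced, and no two of its components meet in codimension two. Since $V(x,t)=V(x_0,t)$, Lemma \ref{lem:conn} applies and $V(x)$ is irreducible.
\end{proof}

\begin{Lemma}\label{lem:B2}
Let $A$ be a model, $J\subseteq A$ an ideal, and $f\in A$. Let $T_1,\dots,T_r$ be normal models of dimension at least three, finite over $A$, such that $\htt JT_i\ge3$. Let $\Sigma$ be a finite set of primes of height at most two in the rings $T_i$. Then there is $y\in f+J$, lying in no member of $\Sigma$, such that each $V(y,t)\subseteq\Spec T_i$ is non-empty and connected. If $T_i=A$, we can also arrange that $y$ generates the maximal ideal of $A_\q/\sqrt{tA_\q}$ for each $\q$ minimal over $(y,t)$.
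\end{Lemma}

\begin{proof}
Choose generators $g_a$ of $J$, and elements $z_b$, including $1$, whose images generate the $k$-algebra $A/tA$. Let $V$ be the $k$-span of the $g_az_b$. We show that a general $y\in f+V$ works. It avoids $\Sigma$, since no member of $\Sigma$ contains $J$.

Let $X$ be a reduced component of $\Spec T_i/tT_i$. The linear system $kf+V$ defines a quasi-finite map from $X\setminus V(J)$ to a projective space, and this map is an immersion if $T_i=A$. By Bertini's theorem \cite[Th\'eor\`eme 6.10]{Jo}, a general hyperplane section of $X\setminus V(J)$ is non-empty and irreducible, and it is reduced in the case of an immersion. As $V(J)$ has codimension at least two in $X$, the set $V(y)\cap X$ is irreducible.

By Lemma \ref{lem:conn}, any two components $X$ are joined by a chain of components in which neighbours share a prime of height two. Such a prime has positive dimension and does not contain $J$, so its closure meets $V(y)$. Thus $V(y,t)$ is connected. For the last claim, add to $\Sigma$ the primes of height two at which the reduced scheme $V(t)$ is singular.
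\end{proof}

\begin{Prop}\label{prop:B3}
Let $R$ be a normal affinoid domain of dimension at least three, $J$ an ideal of height at least three, and $f\in R$. Then $f+J$ contains an element whose divisor is prime and differs from finitely many given divisors.
\end{Prop}

\begin{proof}
Let $T$ be a normal model of $R$ and $J^\circ=J\cap T$. After multiplying by a power of $t$, we may assume $f\in T$. Take $y\in f+J^\circ$ as in Lemma \ref{lem:B2}, avoiding the components of $V(t)$ and the singular primes of $T$ of height two. Then Lemma \ref{lem:B1} applies to $x_0=y$ and $\fa=tJ^\circ$. Indeed, at the primes in (ii), each element of $y+\fa$ is a regular parameter.
\end{proof}

For subvarieties that are not normal, we prescribe only a power of an element.

\begin{Prop}\label{prop:B4}
Let $S$ be an affinoid domain, and $\p_1,\dots,\p_r$ incomparable primes with $\dim S/\p_i\ge3$. Let $O_i\subseteq V(\p_i)$ be dense open sets. Let $J$ be an ideal with $\dim S/J\le1$ and $\dim S/(J+\p_i)\le0$ for all $i$, and let $f\in S$. Then there are $y\in f+J$ and $q\ge1$ such that for each $L\ge1$, some $s\in y^q+J^L$ has the following property.

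For each $i$, there is a unique prime $\z_i$ minimal over $\p_i+(s)$. It belongs to $O_i$, contains no $\p_j$ with $j\ne i$, and $\z_iS_{\z_i}=(\p_i+(s))S_{\z_i}$.
\end{Prop}

\begin{proof}
Let $A$ be a model of $S$. We may assume $f\in A$, and we use the same letters for the contractions of $J$ and $\p_i$ to $A$. Let $T_i$ be the normalization of $A/\p_i$. Then $\dim T_i\ge4$ and $\dim T_i/JT_i\le1$, so $\htt JT_i\ge3$. Let $\fc=\prod\fc_i$ be $t$ times the conductor of $\bar A=A/\bigcap\p_i$ in $\prod T_i$. This is an ideal of both rings.

Call a prime $\q\supseteq\fc_i$ of height two \emph{good} if $(T_i)_\q$ has a regular system of parameters $\nu,\pi$ such that $\fc_i(T_i)_\q$ is generated by a power of $\nu$. Only finitely many such primes are not good. Choose $y$ by Lemma \ref{lem:B2}, avoiding these primes and the primes of height one containing $\fc_i$. The set $\Lambda_i$ of primes of height two containing $\fc_i+(y)$ is then finite and consists of good primes. At each of them, $y$ is a unit times $\pi^e$ modulo $\nu$, for some $e\ge1$. Let $M$ be a prime number larger than $p$, than all these numbers $e$, and than the orders of the $\fc_i$ along all divisors. Let $q>M$ be a power of $p$.

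Fix $L$. The semilocalization of $T_i$ at $\Lambda_i$ is regular, hence factorial, and $J$ generates its unit ideal. So there is $z_i\in J^L\fc_i$ which is a unit times $\nu^M$ at each $\q\in\Lambda_i$. Put $x_0=y^q+z_i$ and $\fa=J^L\fc_i^{M+1}$. At $\q\in\Lambda_i$, each element of $x_0+\fa$ has the form
\[ u_1\pi^{eq}+u_2\nu^M \]
with units $u_1,u_2$. As $eq$ and $M$ are coprime, its initial form for the weights $M$ and $eq$ of $\pi$ and $\nu$ is irreducible. So it is a prime element of $(T_i)_\q$.

Lemma \ref{lem:B1} now gives $x_i\in y^q+J^L\fc_i$ whose divisor is prime, is not contained in $V(\fc_i)$, and has its generic point over $O_i$. Since $J^L\fc\subseteq J^L\bar A$, the tuple $(x_i)$ is the image of some $s\in y^q+J^L$. Away from $V(\fc)$ the rings $\bar A$ and $\prod T_i$ coincide, so $s$ has the required property.
\end{proof}

\section{Linkage and weights}\label{sec:link}

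The following notation is fixed for Sections \ref{sec:link}--\ref{sec:global}.

\begin{Notation}\label{nota}
Let $R$ and $S$ be normal affinoid domains over $k((t))$ and $k'((t))$, where $k$ and $k'$ are algebraically closed fields of positive, not necessarily equal, characteristics. Let $\varphi\colon\Spec R\to\Spec S$ be an order isomorphism, and assume $n=\dim R\ge5$. We write $Z'=\varphi(Z)$ for primes and for sets of primes. We denote by $U$ the set of all $\p$ such that both $R_\p$ and $S_{\p'}$ are regular. It is open, and its complement has codimension at least two.
\end{Notation}

\begin{Def}
A \emph{flag} is a pair $\tau=(Q,\gamma)$, where $Q\in U$ is a point and $\gamma$ is a curve through $Q$ such that $\gamma'$ is regular at $Q'$. For a prime divisor $D$ of $R$ not containing $\gamma$, we let $i_\tau(D)$ be the intersection multiplicity of $D'$ and $\gamma'$ at $Q'$. It is positive if and only if $Q\in D$. The flag is \emph{transversal} to $D$ if $i_\tau(D)=1$.

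A \emph{system} is a finite set $C$ of flags $(Q_j,\gamma_j)$ such that $Q_i$ does not lie on $\gamma_j$ for $i\ne j$. We put $i_C(D)=(i_\tau(D))_{\tau\in C}$. For effective divisors containing none of the $\gamma_j$, we write $\Delta\approx_C\Gamma$ if their local equations generate the same ideal in each of the rings $R_{Q_j}/\gamma_jR_{Q_j}$.
\end{Def}

The residue fields of points are infinite. So at each point $Q\in U$ there is a flag whose curve misses finitely many given other points and lies in none of finitely many given divisors. If $D'$ is regular at $Q'$, the flag can be taken transversal to $D$.

Let $\Delta$ be effective and contain no curve of $C$. The semilocalization of $R$ at the $Q_j$ is factorial, so $\Delta$ is given near these points by one element of $R$. Applying Proposition \ref{prop:B3} to $J=\bigcap\gamma_j$, we see that \emph{there are infinitely many prime divisors $E$ with $E\approx_C\Delta$}.

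\begin{Lemma}\label{lem:link}
If $\Delta\approx_C\Gamma$, then there are positive integers $a_D$ and $b_E$ such that
\[ \sum_Da_D\,i_C(D)=\sum_Eb_E\,i_C(E), \]
where $D$ and $E$ run over the components of $\Delta$ and $\Gamma$, respectively.
\end{Lemma}

\begin{proof}
We may discard the components that contain no $Q_j$. Let $A$ and $B$ be the semilocalizations of $R$ and $S$ at the $Q_j$ and at the $Q_j'$. They are regular and factorial, and $\varphi$ identifies their spectra. By the Chinese remainder theorem, $\Delta$ and $\Gamma$ have equations $x,y\in A$ which are congruent modulo $I=\bigcap\gamma_jA$.

Let $J=\bigcap\gamma'_j\subseteq S$. Call a sequence of $n-1$ elements of $J$ a \emph{frame} if it generates an ideal of $B$ with radical $JB$. Frames exist, because $JB$ is locally generated by $n-1$ elements. A frame remains a frame if an entry is replaced by its power. By Nakayama's lemma, it also does if an entry is changed by an element of a sufficiently high power of $J$. So Proposition \ref{prop:B4}, applied to a high power of $J$, allows us to replace any one entry of a frame by an element $s$ with the property stated there.

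Do this for the first $n-3$ entries, cutting down the divisors $D'$ step by step. At each step, take for $O_i$ the open set where the current subvariety is defined by the ideal of $D'$ and the entries chosen so far. We obtain $s_1,\dots,s_{n-3}$, with zero set $W_1'$, such that the sets $Z_D=D'\cap W_1'$ are distinct irreducible surfaces. The generic point of $Z_D$ lies in $\Spec B$, and its maximal ideal is generated by the $s_l$ and an equation $f_D\in B$ of $D'$. The ring $\bar B=B/(s_1,\dots,s_{n-3})$ is Cohen--Macaulay. At the generic point of $Z_D$ it is thus a discrete valuation ring with uniformizer $f_D$.

Next do the same for the divisors $E'$, replacing first the last two entries of the frame and then the first $n-5$. Let $W_2'$ be the zero set of the $n-3$ new entries. After the first two of these replacements, the frame consists of equations of $W_1'$ and $W_2'$. Hence $W_1'\cap W_2'=V(JB)$ in $\Spec B$.

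Let $I_1,I_2\subseteq A$ be the radical ideals defining $\varphi^{-1}(W'_1)$ and $\varphi^{-1}(W'_2)$. Their sum has radical $I$. So $x^q-y^q\in I_1+I_2$ for a large power $q$ of the characteristic of $R$, and there is $h\in A$ with
\[ h\equiv x^q\pmod{I_1},\qquad h\equiv y^q\pmod{I_2}. \]
Let $g\in B$ be an equation of the reduced divisor $\varphi(V(h))$. Its zero set in $\Spec\bar B$ is $\bigcup Z_D$. Let $a_D>0$ be its order along $Z_D$. The non-zero-divisors $g$ and $\prod f_D^{a_D}$ generate the same ideal of $\bar B$ at all primes of height one. By unmixedness, they differ by a unit. So the vector of orders of $g$ on the curves $\gamma'_j$ at the points $Q_j'$ is $\sum a_Di_C(D)$. Using $W_2'$, we find that the same vector equals $\sum b_Ei_C(E)$.
\end{proof}

We now show that the coefficients can be chosen once and for all. Given positive rational \emph{weights} $c(D)$ for the prime divisors of $R$, we put
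\[ \psi\Bigl(\sum m_DD\Bigr)=\sum m_Dc(D)D',\qquad w_\tau\Bigl(\sum m_DD\Bigr)=\sum m_Dc(D)\,i_\tau(D). \]
We also write $\psi(x)=\psi(\dv x)$, $w_\tau(x)=w_\tau(\dv x)$, and $w_C=(w_\tau)_{\tau\in C}$.

\begin{Prop}\label{prop:weights}
There are weights such that for each flag $\tau=(Q,\gamma)$ and each $x\in R_Q\setminus\gamma R_Q$, the number $w_\tau(x)$ depends only on the ideal generated by $x$ in $R_Q/\gamma R_Q$.
\end{Prop}

\begin{proof}
Let $\Delta=D_1+\dots+D_r$ be a reduced divisor. We consider only systems with no curve in $\Delta$, and call $C$ \emph{separating} if the vectors $i_C(D_l)$ are linearly independent. Given finitely many systems, there is a separating system whose union with each of them is a system: use one new flag on each $D_l$, at a point outside the other components.

Let $C_0$ be separating and $E\approx_{C_0}\Delta$ prime. By Lemma \ref{lem:link}, we have $i_{C_0}(E)=\sum a_li_{C_0}(D_l)$ with all $a_l>0$. The same lemma, applied to two choices of $E$, shows that $a(C_0)=(a_l)$ is independent of $E$ up to a positive factor.

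Suppose that $C\cup C_0$ is a system, and take a prime $E_0\approx_{C\cup C_0}\Delta$. Lemma \ref{lem:link} expresses $i_{C\cup C_0}(E_0)$ through the $i_{C\cup C_0}(D_l)$, and restriction to $C_0$ shows that the coefficients are proportional to $a(C_0)$. Each prime $E\approx_C\Delta$ satisfies $E\approx_CE_0$, so
\begin{equation}\label{eq:prop}
i_C(E)\ \text{ is a positive multiple of }\ \textstyle\sum a_li_C(D_l).
\end{equation}
Comparing two separating systems with a third, we see that $(a_l)$ depends only on $\Delta$, up to a factor. Hence \eqref{eq:prop} holds for all $C$.

The ratio $a_1/a_2$ depends only on $D_1$ and $D_2$. Indeed, let $C$ be separating, and take a prime $E_{12}\approx_CD_1+D_2$ different from all $D_l$. Then $E\approx_CE_{12}+D_3+\dots+D_r$, and it suffices to apply Lemma \ref{lem:link} together with \eqref{eq:prop} for $D_1+D_2$. The case $r=3$ shows that these ratios are multiplicative. So they are of the form $c(D_1)/c(D_2)$ for suitable weights. By \eqref{eq:prop}, if $\Delta\approx_C\Gamma$ are both reduced, then $w_C(\Delta)$ and $w_C(\Gamma)$ are proportional.

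Now let $\Delta\approx_{\{\tau\}}\Gamma$ be reduced. Extend $\tau$ to a system $C=\{\tau,\tau_0\}$, where the point $Q_0$ of $\tau_0$ is outside $\Delta\cup\Gamma$. Let $E_0$ be a prime divisor through $Q_0$ which misses $Q$ and does not contain the curve of $\tau_0$. Then $\Delta+E_0\approx_C\Gamma+E_0$. The two proportional vectors have the same non-zero entry at $\tau_0$, so $w_\tau(\Delta)=w_\tau(\Gamma)$.

Finally, a multiple component $mD$ can be replaced by a sum of $m$ distinct new prime divisors $E\approx_{\{\tau\}}D$, and each of these satisfies $w_\tau(E)=w_\tau(D)$. So the equality holds for all effective divisors.
\end{proof}

Thus $w_\tau$ induces a homomorphism $\kappa(\gamma)^*\to\mathbb Q$. It vanishes on the units of the one-dimensional local domain $O=R_Q/\gamma R_Q$, and is positive on its other non-zero elements. We note two consequences.
\begin{itemize}
\item[(W1)] If $x\notin\gamma$, then $w_\tau$ is constant on $x+Q^N$ for $N\gg0$. Indeed, $Q^NO\subseteq xQO$.
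\item[(W2)] If $z\in\kappa(\gamma)^*$ is integral over $O$, then $w_\tau(z)\ge0$. Indeed, there is $0\ne b\in O$ with $bz^m\in O$ for all $m$.
\end{itemize}
The next step uses the completeness of $R$.

\begin{Prop}\label{prop:integral}
The weights can be scaled to be positive integers such that the following holds. For each $x\in R$, each point $Q$ and each $N$, there is $y\in x+Q^N$ whose divisor is prime of weight $1$.
\end{Prop}

\begin{proof}
We start with a claim. \emph{Let $x$ be a non-zero non-unit, $J$ an ideal of finite colength, $D$ a prime divisor, and $\varepsilon>0$. Then there are a flag $\tau=(Q,\gamma)$ and $y\in x+J$ such that $\|y-x\|<\varepsilon$, $y\notin\gamma$ and $0<w_\tau(y)\le c(D)$.}

Take a point $Q_1\in V(x)$, and a flag $\tau_0$ transversal to $D$ at a point $Q_0\ne Q_1$. By Proposition \ref{prop:B3}, there is $e\in Q_1$ with prime divisor $E$ which approximates an equation of $D$ to high order at $Q_0$. By (W1), $c(E)i_{\tau_0}(E)=c(D)$, so $c(E)\le c(D)$.

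Let $E^\circ$ be the dense open set of those $\p\in E\cap U$ for which $\p\not\supseteq J$ and $E'$ is regular at $\p'$. Choose $j\in JQ_1$ outside the ideal of $E$ and outside the finitely many primes of height two in $E\setminus E^\circ$. For $m\gg0$, the element $x_1=x+t^mj$ also avoids these primes. The set $V(x_1)\cap E$ contains $Q_1$, so it is non-empty of codimension two. Therefore it contains a point $Q\in E^\circ$.

Let $\tau=(Q,\gamma)$ be transversal to $E$, take $j_1\in J\setminus Q$, and put $y=x_1+t^lj_1e$. The elements $t^lj_1$ have distinct non-zero residues at $Q$. So for each of the finitely many valuations $v$ of the normalization of $R_Q/\gamma R_Q$, we have $v(y)\le v(e)$ for all but at most one $l$. For $l\gg0$, (W2) gives $w_\tau(y)\le w_\tau(e)=c(E)$. As $y\in Q$, the claim is proved.

Suppose that there is no smallest weight. Each positive value of $w_\tau$ on $R$ is at least as large as some weight, so it exceeds another weight. The claim and (W1) then yield, by induction, elements $x_m$, flags $\tau_m$ and a descending chain of ideals $J_m$ of finite colength with the following properties:
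\[ x_{m+1}\in x_m+J_m,\qquad \|x_{m+1}-x_m\|<2^{-m},\qquad 0<w_{\tau_{m+1}}(x_{m+1})<w_{\tau_m}(x_m), \]
and $w_{\tau_m}$ is defined and constant on $x_m+J_m$. Ideals are closed, so $x=\lim x_m$ belongs to all the cosets $x_m+J_m$. Thus the numbers $w_{\tau_m}(x)$ strictly decrease. But they lie in the monoid generated by the weights of the finitely many components of $\dv x$, a contradiction.

Scale the weights so that the smallest one is $c(D_0)=1$. Given $x$, $Q$ and $N$, take a flag $\tau_0$ transversal to $D_0$ at a point $Q_0\ne Q$. By Proposition \ref{prop:B3}, some $y\in x+Q^N$ has a prime divisor $E$ and approximates an equation of $D_0$ to high order at $Q_0$. Then $c(E)i_{\tau_0}(E)=1$, whence $c(E)=1$.

Finally, let $D$ be any prime divisor. Take a flag $\tau=(Q,\gamma)$ transversal to $D$ and an equation $x\in R$ of $D$ at $Q$. For $y$ as above and $N\gg0$, we get $c(D)=w_\tau(x)=w_\tau(y)\in\mathbb Z$.
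\end{proof}

\section{Constructing the local homomorphisms}\label{sec:local}

We use the weights from Proposition \ref{prop:integral}. Fix a point $Q\in U$, and write $(A,\m)=R_Q$ and $(B,\n)=S_{Q'}$. For $0\ne x\in A$, we identify $\psi(x)$ with the principal ideal of $B$ that it defines, and we put $\psi(0)=0$. Then $\psi(xy)=\psi(x)\psi(y)$, and $\psi(x)$ has zero set $\varphi(V(x))$.

\begin{Lemma}\label{lem:hyper}
Let $\p\subseteq A$ be a prime of height one, and let $x,y\in A\setminus\p$ be congruent modulo $\p$. Assume that $B/\p'$ is regular at $\q'$ for each prime $\q\supseteq\p+(x)$ of height two. Then $\psi(x)+\p'=\psi(y)+\p'$.
\end{Lemma}

\begin{proof}
The ring $B/\p'$ is Cohen--Macaulay, so it suffices to compare the orders of $\psi(x)$ and $\psi(y)$ in the discrete valuation rings $(B/\p')_{\q'}$. We may assume $x,y\in R$. Let $D$ and $P$ be the closures of $\p$ and $\q$ in $\Spec R$. Choose a point $Q_1\in P\cap U$ on no other component of $V(x)\cap D$, such that $D'$ and $P'$ are regular at $Q_1'$. Choose a flag $\tau=(Q_1,\gamma)$ such that $\gamma'$ lies in $D'$ and meets $P'$ transversally in $D'$. The two orders are then $w_\tau(x)$ and $w_\tau(y)$. They are equal by Proposition \ref{prop:weights}.
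\end{proof}

\begin{Lemma}\label{lem:cont}
For each $N$ there is $M$ such that $x\equiv y\pmod{\m^M}$ implies $\psi(x)+\n^N=\psi(y)+\n^N$.
\end{Lemma}

\begin{proof}
We may assume that $N$ is invertible in $B$. Let $u_1,\dots,u_n$ be regular parameters of $B$. Put $g_0=\sum u_i^N$ and $g_j=g_0+u_j^{N+1}$ for $1\le j\le n$. Each $B/(g_j)$ is a normal domain, since its associated graded ring is. The $g_j$ generate an $\n$-primary ideal. So the primes $\p_j=\varphi^{-1}((g_j))$ generate an ideal containing some $\m^M$.

We can therefore pass from $x$ to $y$ by successively adding elements of the $\p_j$. Such a step does not change $\psi(x)+(g_j)$. For $x\notin\p_j$ this is Lemma \ref{lem:hyper}, and for $x\in\p_j$ both ideals equal $(g_j)$. As $g_j\in\n^N$, the claim follows.
\end{proof}

\begin{Prop}\label{prop:linear}
For all $x,y\in A$, we have $\psi(x+y)\subseteq\psi(x)+\psi(y)$.
\end{Prop}

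\begin{proof}
We may assume $x,y\in Q$. Let $N$ and $M\ge1$ be as in Lemma \ref{lem:cont}. By Proposition \ref{prop:integral}, some $x_1\in x+Q^M$ generates a prime $\p$ of $A$ with $\psi(x_1)=\p'$. Choose $y_1\in y+Q^M$ outside $\p$, and outside the finitely many primes $\q\supseteq\p$ of height two such that $B/\p'$ is singular at $\q'$. Lemma \ref{lem:hyper} gives $\psi(x_1+y_1)\subseteq\psi(x_1)+\psi(y_1)$. Hence $\psi(x+y)\subseteq\psi(x)+\psi(y)+\n^N$ for all $N$, and Krull's intersection theorem applies.
\end{proof}

It follows that the ideal $\sum\psi(x_i)$ depends only on the ideal generated by the $x_i$.

\begin{Constr}\label{constr:cross}
Let $f,g\in\m$ be a regular sequence, and let $F,G$ generate $\psi(f),\psi(g)$. Then $F,G$ is a regular sequence. For $a\in A$, write a generator of $\psi(f+ag)$ as $u_aF+v_aG$. Together with $G$ it generates $(F,G)$, so $u_a$ is a unit. By symmetry, $v_1$ is a unit. We put
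\[ [a]_{f,g}=\frac{v_a\,u_1}{u_a\,v_1}\in B/(F,G). \]
This element is independent of all choices, since the relations between $F$ and $G$ have coefficients in $(F,G)$.

We have $(F)+(v_aG)=\psi(f)+\psi(ag)=(F)+\psi(a)G$, and $G$ is regular modulo $F$. So $[a]_{f,g}$ generates the image of $\psi(a)$ in $B/(F,G)$.
\end{Constr}

\begin{Lemma}\label{lem:ftpg}
Let $f,g,h\in\m$ be a regular sequence and $J=\psi(f)+\psi(g)+\psi(h)$. Then $[-]_{f,g}$ and $[-]_{g,h}$ induce the same map $A\to B/J$, and this map is a ring homomorphism.
\end{Lemma}

\begin{proof}
Generators $F,G,H$ of the three ideals form a basis of the free $B/J$-module $J/J^2$. For $e\in(f,g,h)$, let $\langle e\rangle$ be the image of $\psi(e)$ in $J/J^2$. By Proposition \ref{prop:linear}, $e\in(e_1,e_2)$ implies $\langle e\rangle\subseteq\langle e_1\rangle+\langle e_2\rangle$.

Rescale $G$ and $H$ so that $\langle f+g\rangle$ and $\langle f+h\rangle$ are generated by $F+G$ and $F+H$. Write $[a]=[a]_{f,g}$ and $\{b\}=[b]_{f,h}$, both modulo $J$. The module $\langle f+ag+bh\rangle$ has a generator whose coefficient at $F$ is $1$. It lies in the span of $F+[a]G$ and $H$, and also in the span of $F+\{b\}H$ and $G$. So this generator is
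\[ F+[a]G+\{b\}H. \]
Similarly, the relation $ag+h\in(g,h)\cap(f,\,f+ag+h)$ shows that $\langle ag+h\rangle$ is generated by $[a]G+H$. In particular, $[a]=[a]_{h,g}$.

Now $f+(a+b)g+h\in(f+ag,\,bg+h)$ gives $[a+b]=[a]+[b]$. Further, $f+abg+bh\in(f,\,ag+h)$ gives $[ab]=[a]\{b\}$. Taking $a=1$, we get $[b]=\{b\}$. So $[-]$ is a ring homomorphism, and $[-]_{f,g}=[-]_{f,h}=[-]_{h,g}$ modulo $J$. Exchanging $g$ and $h$ yields $[-]_{f,h}=[-]_{g,h}$.
\end{proof}

We can now describe $\varphi$ along subvarieties. There is no restriction on the cardinality of $k$ here.

\begin{Th}\label{thm:local}
In the setting of Notation \ref{nota}, the following hold.
\begin{itemize}
\item[(i)] For each point $Q\in U$, there is a local homomorphism $\alpha_Q\colon R_Q\to\widehat{S_{Q'}}$ such that $\alpha_Q(x)$ generates $\psi(x)\widehat{S_{Q'}}$ for all $x$.
\item[(ii)] For each closed subscheme $W\subseteq\Spec S$ of codimension at least two, there is a ring homomorphism $\alpha_W\colon R\to\Gamma(W\cap U',\OO_W)$ whose germ at each point $Q'\in W\cap U'$ is induced by $\alpha_Q$.
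\item[(iii)] The fields $k$ and $k'$ have the same characteristic and the same cardinality.
\end{itemize}
\end{Th}

\begin{proof}
(i) Let $x_0,x_1,x_2$ be part of a regular system of parameters of $A$. Put $f_m=x_r^m$, where $r$ is the residue of $m$ modulo $3$. Any three consecutive $f_m$ form a regular sequence, and $\psi(f_m)\subseteq\n^m$. By Lemma \ref{lem:ftpg}, the maps $[-]_{f_m,f_{m+1}}$ induce compatible ring homomorphisms $A\to B/\n^m$. Let $\alpha_Q$ be their limit. By Construction \ref{constr:cross}, $\alpha_Q(x)$ generates $\psi(x)$ modulo each $\n^m$, hence in $\widehat B$.

(ii) Construction \ref{constr:cross} can be carried out in $\widehat B$, with the same result. There we may use the generators $\alpha_Q(f)$, $\alpha_Q(g)$ and $\alpha_Q(f)+\alpha_Q(a)\alpha_Q(g)$. So for each regular sequence $f,g\in\m$,
\begin{equation}\label{eq:cross}
[a]_{f,g}\equiv\alpha_Q(a)\pmod{(F,G)\widehat B}.
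\end{equation}
Choose $f,g\in R$ which vanish on $\varphi^{-1}(W)$ and satisfy $\htt(f,g)\ge2$. On $U'$, the divisors $\psi(f)$ and $\psi(g)$ are Cartier. Let $Z\subseteq U'$ be their scheme-theoretic intersection. Replacing $f,g$ by powers, we may assume that $W\cap U'$ is a subscheme of $Z$.

The equations in Construction \ref{constr:cross} hold on a neighbourhood of the given point, and the result is independent of choices. So for $a\in R$, the germs $[a]_{f,g}$ glue to a section of $\OO_Z$. Let $\alpha_W(a)$ be its restriction to $W\cap U'$. By \eqref{eq:cross}, it has the required germs, and $\alpha_W$ is therefore a ring homomorphism.

(iii) The map $\alpha_Q$ embeds $\kappa(Q)\cong k((s))$ in $\kappa(Q')\cong k'((s))$. In these fields, $k$ and $k'$ consist of the elements that are $m$th powers for all $m\ge1$. So $k$ embeds in $k'$. The same argument applies to $\varphi^{-1}$.
\end{proof}

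\section{Uncountable residue fields and reconstruction}\label{sec:global}

To glue the maps $\alpha_W$, we need a theorem of Hartogs type. Let $L=k'((t))$ and $\TT=L\langle z_1,\dots,z_n\rangle$, and write $\mathbf z=(z_3,\dots,z_n)$.

\begin{Lemma}\label{lem:hartogs}
Assume that $k'$ is uncountable. Let $Z\subseteq\Spec\TT$ be a closed set which is finite over $\Spec L\langle\mathbf z\rangle$. Let $G$ assign an element $G(P)\in\kappa(P)$ to each point $P\notin Z$. Assume that $G$ is given on $V(\fb)\setminus Z$ by an element of $\TT/\fb$ whenever $\fb$ is a prime of height at least two such that $\TT/\fb$ is regular and $Z\cap V(\fb)$ has codimension at least two in $V(\fb)$. Then $G$ is given by an element of $\TT$.
\end{Lemma}

\begin{proof}
We have $\dim Z\le n-2$. Choose distinct $u_0,u_1,\ldots\in k'$ such that no $z_1-u_i$ vanishes on a component of $Z$. Then choose distinct $v_0,v_1,\ldots\in k'$ such that no $z_2-v_j$ vanishes on a component of any $Z\cap V(z_1-u_i)$. By assumption, $G$ is given on the slice $z_1=u_i$, $z_2=v_j$ by some $G_{ij}\in L\langle\mathbf z\rangle$. For each point $\omega$ of $\Spec L\langle\mathbf z\rangle$, it is given on the fibre over $\omega$ by some $G_\omega\in\kappa(\omega)\langle z_1,z_2\rangle$.

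The Newton polynomials $N_{ij}=\prod_{l<i}(z_1-u_l)\prod_{l<j}(z_2-v_l)$ form a basis of $k'[z_1,z_2]$, hence an orthonormal basis of $L\langle z_1,z_2\rangle$. The coefficients of a series in this basis are the divided differences of its values on the grid $(u_i,v_j)$. Let $a_{ij}\in L\langle\mathbf z\rangle$ be the divided differences of the family $(G_{ij})$.

Since $k'$ is uncountable, there is $\omega\in(k')^{n-2}$ such that no point $(u_i,v_j,\omega)$ lies in $Z$, and $|a_{ij}(\omega)|=\|a_{ij}\|$ for all $i,j$. Indeed, it suffices to avoid the zeros of countably many non-zero polynomials over $k'$. The $a_{ij}(\omega)$ are then the coefficients of $G_\omega$. Hence $\|a_{ij}\|\to0$, and $G_*=\sum a_{ij}N_{ij}$ is an element of $\TT$ which restricts to $G_{ij}$ on each slice.

Now let $\omega$ be an arbitrary point. Its fibre meets $Z$ in a finite set, so $G_*$ and $G_\omega$ agree at all but finitely many grid points of that fibre. A non-zero element of $\kappa(\omega)\langle z_1,z_2\rangle$ cannot vanish at all of these, as one sees by normalizing it and reducing to $k'[z_1,z_2]$. So $G_*=G_\omega$ on each fibre.
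\end{proof}

\begin{Th}\label{thm:main}
Let $R$ and $S$ be normal affinoid domains over $k((t))$ and $k'((t))$, where $k$ and $k'$ are algebraically closed fields of positive characteristic. Assume that $k$ is uncountable and $\dim R\ge5$.

Then for each order isomorphism $\varphi\colon\Spec R\to\Spec S$, there is an injective ring homomorphism $\alpha\colon R\to S$ such that $\alpha^{-1}(\varphi(\p))=\p$ for all $\p$, and $S^q\subseteq\alpha(R)$ for a power $q$ of the characteristic. In particular, $\varphi$ is induced by an isomorphism $R_\perf\cong S_\perf$. This isomorphism is unique up to an integral power of the Frobenius map.
\end{Th}

\begin{proof}
By Theorem \ref{thm:local}(iii), $k'$ is uncountable. Choose a Noether normalization $\TT\subseteq S$, and let $Z$ be the image of $\Spec S\setminus U'$ in $\Spec\TT$. It is closed of codimension at least two. By Weierstrass preparation, we may change coordinates so that $Z$ is finite over $\Spec L\langle\mathbf z\rangle$. There are $\TT$-linear maps $\iota\colon S\to\TT^r$ and $\lambda\colon\TT^r\to S$ such that $\lambda\iota$ is multiplication by some $0\ne\delta\in\TT$.

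Fix $a\in R$. For a point $P\notin Z$ of $\TT$, we have $\alpha_{V(PS)}(a)\in S/PS$. Let $G(P)\in\kappa(P)^r$ be its image under $\iota$. If $\fb$ is as in Lemma \ref{lem:hartogs}, then $\iota(\alpha_{V(\fb S)}(a))$ is a section of $\OO^r$ on $V(\fb)\setminus Z$ with these values. It extends to $V(\fb)$ by normality. So Lemma \ref{lem:hartogs}, applied to each coordinate, shows that $G$ is given by some $G_*\in\TT^r$.

Put $\alpha(a)=\lambda(G_*)/\delta$. Let $O\subseteq U'$ be the dense open set lying over the complement of $Z\cup V(\delta)$. At each point $Q'\in O$, the value of $\alpha(a)$ is the residue of $\alpha_Q(a)$. Hence $\alpha$ is a ring homomorphism from $R$ to the fraction field of $S$. Its image is a subring contained in $\delta^{-1}S$, so it is integral over $S$. As $S$ is normal, $\alpha(R)\subseteq S$.

Let $Q'$ be any point of $U'$, and let $W$ be a reduced curve through $Q'$ which meets $O$. The sections $\alpha(a)$ and $\alpha_W(a)$ agree on a dense subset of $W\cap U'$, so they agree at $Q'$. By Theorem \ref{thm:local}(i), $\alpha(a)\in Q'$ if and only if $a\in Q$. Thus $\alpha$ is injective. Moreover, for $a\ne0$, the closed sets $V(\alpha(a))$ and $\varphi(V(a))$ coincide on $U'$. Both are unions of divisors, so they are equal. This proves that $\alpha^{-1}(\varphi(\p))=\p$ for all $\p$.

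In the same way, $\varphi^{-1}$ is induced by some $\beta\colon S\to R$. The maps $\beta\alpha$ and $\alpha\beta$ act trivially on the spectra. Applying Lemma \ref{lem:rigid} at a regular point, we see that both are powers of the Frobenius map. This gives $S^q\subseteq\alpha(R)$. The same lemma shows that an automorphism of $R_\perf$ acting trivially on $\Spec R$ is a power of the Frobenius map, which proves uniqueness.
\end{proof}

Together with Lemma \ref{lem:poset}, we obtain

\begin{Cor}\label{cor:main}
Let $R$ and $S$ be as in Theorem \ref{thm:main}.
\begin{itemize}
\item[(i)] The isomorphisms $\Cot_1(R)\to\Cot_1(S)$ correspond bijectively to the isomorphisms $R_\perf\to S_\perf$ modulo powers of the Frobenius map.
\item[(ii)] The isomorphisms $\Cot(R)\to\Cot(S)$ correspond to those which preserve the grade of primes.
\end{itemize}
In particular, the poset of cotilting modules determines $R_\perf$.
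\end{Cor}

Passing to the perfection cannot be avoided, because a finite purely inseparable extension induces an isomorphism of spectra, and hence of the posets of $1$-cotilting classes.

\section{Countable residue fields and exotic automorphisms}\label{sec:exotic}

We will show that Theorem \ref{thm:main} fails for countable $k$, however large the dimension. In this section, $K$ is any complete discretely valued field with a \emph{countable} residue field $k$. Let $K^\circ$ be its valuation ring and $\varpi$ a uniformizer. We put
\[ A=K^\circ\langle z_1,\dots,z_n\rangle,\qquad \TT=A[1/\varpi]=K\langle z_1,\dots,z_n\rangle. \]
For $f\in A\setminus\varpi A$, let $A_{(f)}$ be the $(f,\varpi)$-adic completion of $A$. The idea is to move $\Spec\TT$ by a series which converges in every $A_{(f)}$, but not in $A$.

\begin{Constr}\label{constr:exotic}
Let $h_1,h_2,\ldots\in A$ be lifts of all the non-zero polynomials in $k[z_1,\dots,z_n]$. Put
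\[ F=\sum_{m\ge1}z_1^{N_m}(h_1\cdots h_m)^m, \]
where $N_1=1$, and $N_{m+1}$ exceeds the degree of the $m$th partial sum modulo $\varpi$. The series converges in $K^\circ[[z_1,\dots,z_n]]$, and its reduction modulo $\varpi$ is not a polynomial. It also converges in each $A_{(f)}$, since $h_i\equiv f\pmod\varpi$ for some $i$.

Let $\theta$ be the continuous $K^\circ$-algebra endomorphism of $A_{(f)}$ given by
\[ \theta(z_1)=z_1+\varpi F,\qquad\theta(z_i)=z_i\quad(i>1). \]
It is congruent to the identity modulo $\varpi$, so it is an automorphism. It is compatible with the maps $A_{(fg)}\to A_{(f)}$. The same formulas define an automorphism $\theta$ of $K[[z_1,\dots,z_n]]$.
\end{Constr}

\begin{Lemma}\label{lem:exotic}
There is an order automorphism $\Phi$ of the poset of ideals of $A$ not contained in $\varpi A$ such that $\Phi(I)A_{(f)}=\theta(IA_{(f)})$ whenever $f\in I\setminus\varpi A$. It satisfies $A/\Phi(I)\cong A/I$ as $K^\circ$-algebras. In particular, $\Phi$ induces an order automorphism of $\Spec\TT$.
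\end{Lemma}

\begin{proof}
Call an ideal $I$ of $A$, or of $A_{(f)}$, \emph{$f$-adic} if $f$ is nilpotent modulo $I+(\varpi)$. If $I\subseteq A$ is $f$-adic, then the $(f,\varpi)$-adic and $\varpi$-adic topologies on $A/I$ agree. So $A/I=A_{(f)}/IA_{(f)}$. Conversely, let $J\subseteq A_{(f)}$ be $f$-adic. The map $A\to A_{(f)}/J$ is surjective modulo $\varpi$, hence surjective by completeness. Its kernel $I$ is $f$-adic, and $IA_{(f)}=J$. Thus the $f$-adic ideals of the two rings correspond bijectively, with the same quotients.

Since $\theta(J)+(\varpi)=J+(\varpi)$, the automorphism $\theta$ permutes the $f$-adic ideals. This defines $\Phi$ on the $f$-adic ideals of $A$. Each ideal not contained in $\varpi A$ is $f$-adic for some $f$. Comparing $f$ and $g$ with $fg$, we see that $\Phi(I)$ is independent of $f$, and that $\Phi$ is an order automorphism.

The non-zero primes of $\TT$ correspond to the non-zero primes of $A$ that do not contain $\varpi$. These are not contained in $\varpi A$, and $\Phi$ permutes them. It remains to put $\Phi(0)=0$.
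\end{proof}

\begin{Th}\label{thm:exotic}
Let $K$ be a complete discretely valued field with countable residue field, and let $n\ge3$. Then the automorphism $\Phi$ of $\Spec K\langle z_1,\dots,z_n\rangle$ is not induced by any ring automorphism of $K\langle z_1,\dots,z_n\rangle$ or of its perfection.
\end{Th}

\begin{proof}
Suppose that $\Phi$ is induced by an automorphism $e$ of $\TT_\perf$, so that $\Phi(\p)=e(\p)$ for all primes $\p$. Let $Q=(z_1,\dots,z_n)$. Since $z_1$ divides $F$, we have $\Phi(Q)=Q$. So $e$ induces a homomorphism $\TT_Q\to K[[z_1,\dots,z_n]]_\perf$.

Let $0\ne x\in Q$, and scale $x$ so that $x\in A\setminus\varpi A$. The natural map $A_{(x)}\to K[[z_1,\dots,z_n]]$ commutes with $\theta$. So in the power series ring, $\Phi(xA)$ generates the same ideal as $\theta(x)$. On the other hand, $e(x)$ and $\Phi(xA)$ have the same zero set in $\Spec\TT$. Therefore $\theta^{-1}e$ satisfies the assumptions of Lemma \ref{lem:rigid}, and $e(z_1)=(z_1+\varpi F)^q$ for some $q$ as in that lemma.

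As $e(z_1)\in\TT_\perf$, it follows that $F^{q'}\in\TT$, where $q'\ge1$ is a power of the characteristic exponent of $K$. The coefficients of $F^{q'}$ lie in $K^\circ$, so $F^{q'}\in A$. Hence the $q'$th power of the reduction of $F$ is a polynomial, and so is the reduction itself. This contradicts Construction \ref{constr:exotic}.
\end{proof}

In a Tate algebra, the grade of a prime equals its height. By Lemma \ref{lem:poset}, the posets $\Cot(\TT)$ and $\Spec\TT$ thus have the same automorphisms. Theorems \ref{thm:main} and \ref{thm:exotic} now give

\begin{Cor}\label{cor:dichotomy}
Let $k$ be an algebraically closed field of positive characteristic, $n\ge5$, and $\TT=k((t))\langle z_1,\dots,z_n\rangle$. The following are equivalent:
\begin{itemize}
\item[(i)] each automorphism of the poset of cotilting $\TT$-modules is induced by an automorphism of $\TT_\perf$;
\item[(ii)] each self-homeomorphism of $\Spec\TT$ is induced by an automorphism of $\TT_\perf$;
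\item[(iii)] $k$ is uncountable.
\end{itemize}
\end{Cor}

\end{document}
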